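\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}_3}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title{On the exceptional cases in the Grove--Halperin classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove and Halperin listed in 1987 the possible rational homotopy types of the homotopy fiber of the separating hypersurface in a {\em double disk bundle}. Two entries of the list, $A_4(4)\times \Omega S^{17}$ and $A_6(4)\times \Omega S^{25}$, have no known example. We prove that they never occur, even for the double mapping cylinder of two arbitrary spherical fibrations. We then determine the integral cohomology ring of the homotopy fiber for all double disk bundles whose disks have dimension at least three. It is always the ring given by a cohomogeneity one action on a sphere or on $SU(3)$.
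\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A closed connected manifold $M$ is called a {\em double disk bundle} if it is the union of the disk bundles of two vector bundles $\nu_1\to B_1$ and $\nu_2\to B_2$ along their common boundary $E$. We write $k+1$ and $\ell+1$ for the ranks of $\nu_1$ and $\nu_2$, and {\em throughout the paper $k,\ell\geq 2$}. Decompositions of this kind arise from cohomogeneity one actions, from isoparametric and Dupin hypersurfaces, and from singular Riemannian foliations of codimension one. Their counterpart in homotopy theory is a pair of maps of path connected spaces
\begin{equation}\label{eq:pair}
B_1 \xleftarrow{\ \phi_1\ } E \xrightarrow{\ \phi_2\ } B_2, \qquad \mbox{with homotopy fibers $S^k$ and $S^{\ell}$, respectively.}
\end{equation}
The role of $M$ is then played by the double mapping cylinder $DE=B_1\cup_{\phi_1}(E\times [0,1])\cup_{\phi_2}B_2$. In both settings, $F$ will stand for the homotopy fiber of the inclusion $E\to DE$.

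When $M$ is a sphere, M\"unzner \cite{Mu} computed the cohomology of $E$ and concluded that an isoparametric hypersurface has $1$, $2$, $3$, $4$ or $6$ distinct principal curvatures. Restrictions on the multiplicities $k$ and $\ell$ were obtained by Abresch \cite{Ab}, Grove and Halperin \cite{GH}, and Stolz \cite{St}. Grove and Halperin also discovered that for general $M$ the rigid object is $F$ rather than $E$. By \cite{GH}, the space $F$ of a double disk bundle has the rational homotopy type of one of the following:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\mbox{any } k,\ell: & S^k\times S^{\ell}\times \Omega S^{k+\ell+1};\\[2pt]
k=\ell: & S^k\times \Omega S^{k+1};\\[2pt]
k=\ell\in\{2,4,8\}:\ \ & W^{3k}\times \Omega S^{3k+1};\\[2pt]
k=\ell=2: & Sp(2)/T^2\times \Omega S^{9}, \ \ \ G_2/T^2\times \Omega S^{13};\\[2pt]
k=\ell=4: & A_4(4)\times \Omega S^{17}, \ \ \ A_6(4)\times \Omega S^{25}.
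\end{array}
\end{equation}
Here $W^6=SU(3)/T^2$, $W^{12}=Sp(3)/Sp(1)^3$ and $W^{24}=F_4/Spin(8)$ are the Wallach flag manifolds. The spaces $A_4(4)$ and $A_6(4)$ are simply connected, with rational cohomology $\Q[u,v]/(u^4,u^2+v^2)$ and $\Q[u,v]/(u^6,u^2+3v^2)$, where $u$ and $v$ have degree $4$.

This list is a basic tool in the subject, see for instance \cite{GWY}, \cite{DK} and \cite{DGK}. Its first four rows are realized by homogeneous isoparametric hypersurfaces in spheres. The two entries of the last row, which would be quaternionic versions of the fourth row, are known as the {\em exceptional cases}. They do not arise from isoparametric or Dupin hypersurfaces in spheres, nor from cohomogeneity one actions (\cite{Ab}, \cite{GH}). To the best of our knowledge, it has remained open whether they occur at all (cf.\ \cite{DGK}).

To formulate the answer, suppose that $k=\ell$ is even, and let $R\subset H^{\ast}(F;\Q)$ be the subalgebra generated by $H^k(F;\Q)$. We say that $F$ has {\em height $m$} if $R$ is finite dimensional with top degree $mk$, and {\em infinite height} if $R$ is infinite dimensional. The exceptional cases have height $4$ and $6$. Our main theorem requires neither linearity of the fibrations nor finiteness of the spaces.

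\begin{theorem}\label{thm1}
Consider any pair of maps (\ref{eq:pair}) with $k=\ell$ even, and suppose that $F$ has finite height $m$. Then one of the following holds:
\begin{enumerate}
\item $m=2$;
\item $m=3$ and $k\in\{2,4,8\}$;
\item $m\in\{4,6\}$ and $k=2$.
\end{enumerate}
In particular, the exceptional cases $A_4(4)\times \Omega S^{17}$ and $A_6(4)\times \Omega S^{25}$ never occur.
\end{theorem}

Compared with (\ref{eq:list}), what is new is the exclusion of $k=4$ in (3). With the last row removed, the list becomes sharp: for every double disk bundle, $F$ is rationally equivalent to $N\times \Omega S^{n}$ for a homogeneous isoparametric hypersurface $N\subset S^n$.

It is natural to ask whether this persists over the integers. Our second result says that, for the cohomology ring, exactly one more model is needed.

\begin{theorem}\label{thm2}
Let $M$ be a double disk bundle. Then $H^{\ast}(F;\Z)$ is isomorphic, as a graded ring, to the integral cohomology of exactly one of the following spaces:
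\begin{enumerate}
\item $S^k\times S^{\ell}\times \Omega S^{k+\ell+1}$;
\item $S^k\times \Omega S^{k+1}$, where $k=\ell$ is even;
\item $W^{3k}\times \Omega S^{3k+1}$, where $k=\ell\in\{2,4,8\}$;
\item $Sp(2)/T^2\times \Omega S^{9}$ or $G_2/T^2\times \Omega S^{13}$, where $k=\ell=2$;
\item the homotopy fiber of the inclusion of a principal orbit $SU(3)/SO(2)\to SU(3)$ of the action $g\cdot A=gA\,{}^t\!g$, where $k=\ell=2$.
\end{enumerate}
Each of these occurs for a cohomogeneity one action on a sphere or on $SU(3)$.
\end{theorem}

The rings in (2) and (5) become isomorphic over $\Q$, so (\ref{eq:list}) does not separate them. Part of the content of Theorem \ref{thm2} is that (5), unlike (3), has no analogue for $k=4$ or $8$. For the manifold $M$ itself we obtain the following.

\begin{corollary}\label{cor}
Let $M^n$ be a simply connected double disk bundle with $k=\ell\geq 4$ even. Then $H^j(M;\Q)\neq 0$ for some $0<j\leq 3k+1$. If $M$ is a rational homology sphere, then $n\in\{k+1,2k+1,3k+1\}$.
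\end{corollary}

For $k=4$ this gives the bound $13$, which is attained by $S^{13}$, whereas (\ref{eq:list}) gives $25$.

\begin{remark}
The proofs rest on the reflections that the two fibrations induce on cohomology. Several ingredients are classical. The additive structure of $H^{\ast}(F)$ is due to Grove and Halperin \cite{GH}, following M\"unzner \cite{Mu}. The operators $\partial_i$ below are modeled on the divided differences of Bernstein--Gelfand--Gelfand \cite{BGG} and Demazure \cite{De}, and the recursion in Lemma \ref{lemprod} is the one known for Kac--Moody flag varieties of rank two \cite{Ki}. Reflections attached to sphere bundles are used by Hsiang--Palais--Terng \cite{HPT} for isoparametric submanifolds and by Occhetta--Sol\'a Conde--Watanabe--Wi\'sniewski \cite{OSWW} for Fano manifolds. Our obstruction is a relative of the well-known fact that, because of the Steenrod power $\PP^1$ at the prime $3$, no self-map of ${\mathbb H}P^2$ acts as $-1$ on $H^4$.
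\end{remark}

In \S \ref{secring} we show that the ring $H^{\ast}(F;\Z)$ is determined by two integers $a$ and $b$. In \S \ref{secexc} we find congruences for these integers and deduce Theorem \ref{thm1}. In \S \ref{secddb} we turn to double disk bundles, and prove Theorem \ref{thm2} and Corollary \ref{cor}. In \S \ref{sechigh} we extend Theorem \ref{thm1} to spaces with more than two spherical fibrations.

\section{Spaces with two spherical fibrations}\label{secring}

Fix a pair of maps (\ref{eq:pair}). Cover $DE$ by the two open mapping cylinders $U_1$, $U_2$, so that the inclusion $U_1\cap U_2\to U_i$ is equivalent to $\phi_i$. Let $F_i$ be the restriction of the path fibration of $DE$ to $U_i$. We may take $F=F_1\cap F_2$. The union $F_1\cup F_2$ is contractible, and the inclusion $\pi_i:F\to F_i$ is a homotopy pull-back of $\phi_i$. Denote by $\sigma_1:S^k\to F$ and $\sigma_2:S^{\ell}\to F$ the homotopy fibers of $\pi_1$ and $\pi_2$.

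As $k,\ell\geq 2$, the maps $\phi_i$ induce isomorphisms of fundamental groups, and by van Kampen's theorem so does $E\to DE$. Hence $F$, $F_1$, $F_2$ are path connected. The same argument, applied to the maps $\pi_i$ and the contractible space $F_1\cup F_2$, shows that they are simply connected.

Write $H=H^{\ast}(F;\Z)$ and $H_i=\pi_i^{\ast}H^{\ast}(F_i;\Z)$, and let a superscript $+$ indicate the part of positive degree. By the Mayer--Vietoris sequence, each $\pi_i^{\ast}$ is injective and
\begin{equation}\label{eq:MV}
H^+=H_1^+\oplus H_2^+.
\end{equation}
The Gysin sequence of $\pi_i$ therefore provides a class $u_i$ with $\langle u_i,\sigma_i\rangle=1$, and $H$ is a free $H_i$-module with basis $1,u_i$. Define $\partial_i:H\to H_i$ by
$$ \partial_i(z'+u_iz'')=z'', \qquad z',z''\in H_i. $$
This map does not depend on the choice of $u_i$. It is surjective and right $H_i$-linear, and its kernel is $H_i$. On classes of the same degree as $u_i$ it is the evaluation on $\sigma_i$.

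\begin{lemma}\label{lembasis}
There are unique classes $x_n\in H_1^+$ and $y_n\in H_2^+$, $n\geq 1$, such that
$$ \partial_2x_n=y_{n-1}, \qquad \partial_1y_n=x_{n-1}, \qquad \mbox{where } x_0=y_0=1. $$
The sets $\{x_n\}_{n\geq 0}$ and $\{y_n\}_{n\geq 0}$ are $\Z$-bases of $H_1$ and $H_2$. A class $z\in H^+$ is determined by $\partial_1z$ and $\partial_2z$.
\end{lemma}

\begin{proof}
By (\ref{eq:MV}), the maps $\partial_2:H_1^+\to H_2$ and $\partial_1:H_2^+\to H_1$ are isomorphisms, which lower the degree by $\ell$ and by $k$. The first two assertions follow by induction on the degree. The last one holds since $H_1^+\cap H_2^+=0$.
\end{proof}

In particular, $H$ is torsion free. Put $x=x_1$ and $y=y_1$. These classes have degree $\ell$ and $k$, and we may take $u_1=y$ and $u_2=x$. For $n\geq 2$, the classes $x_n$ and $y_n$ have degree at least $k+\ell$.

If $k\neq \ell$, then $H_1$ vanishes in degree $k$. So $\partial_1(y^2)=0$, and $y^2\in H_1^+\cap H_2^+=0$. Likewise $x^2=0$. If $k=\ell$ is odd, then again $x^2=y^2=0$, as $H$ is torsion free. If $k=\ell$ is even, then $x_n$ and $y_n$ span $H_1$ and $H_2$ in degree $nk$, which allows the following definition.

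\begin{definition}
For $k=\ell$ even, the {\bf Cartan integers} of (\ref{eq:pair}) are the integers $a$, $b$ given by
$$ y^2=a\,y_2, \qquad x^2=b\,x_2. $$
For all other $k,\ell$ we put $a=b=0$.
\end{definition}

Reversing the orientation of one of the $\sigma_i$ changes $(a,b)$ into $(-a,-b)$, and exchanging $\phi_1$ with $\phi_2$ changes it into $(b,a)$. Pairs related by these operations will be called {\em equivalent}.

\begin{proposition}\label{propring}
The graded ring $H$ is determined up to isomorphism by $k$, $\ell$, $a$, $b$.
\end{proposition}

\begin{proof}
We show by induction on $|z|+|w|$ that the product of two basis elements $z,w$ of positive degree, written in the basis of Lemma \ref{lembasis}, depends only on these numbers. Expand $z=z'+y\,\partial_1z$ and $w=w'+y\,\partial_1w$ with $z',w'\in H_1$. In all cases $\partial_1(y^2)=ax$, and $y^2=0$ unless $H$ is concentrated in even degrees. Hence
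$$ \partial_1(zw)=\partial_1z\,(w-y\,\partial_1w)+(-1)^{k|z|}(z-y\,\partial_1z)\,\partial_1w+a\,x\,\partial_1z\,\partial_1w. $$
After multiplying out, the right side consists of products of basis elements of total degree $|z|+|w|-k$, which are known by induction. The same applies to $\partial_2(zw)$, and these two classes determine $zw$.
\end{proof}

For the rest of this section let $k=\ell$ be even, so that $H$ is commutative. Set
\begin{equation}\label{eq:e}
e_1=2y-ax, \qquad e_2=2x-by.
\end{equation}
The formula in the last proof and its analogue for $\partial_2$ then read
\begin{equation}\label{eq:Leibniz}
\partial_i(zw)=(\partial_iz)\,w+(z-e_i\,\partial_iz)\,\partial_iw .
\end{equation}
For an integer $c$ we have $\partial_1\big((2y-cx)^2\big)=4(a-c)x$. Together with the symmetric statement, this gives a characterization of $e_1$ and $e_2$:
\begin{equation}\label{eq:echar}
\mbox{\em $e_i$ is the unique class of degree $k$ with $\langle e_i,\sigma_i\rangle=2$ and $e_i^2\in H_i$.}
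\end{equation}

\begin{lemma}\label{lemprod}
Define integers $c_n$, $d_n$ by $c_0=d_0=0$ and by $y\,y_{n-1}=c_ny_n$, $x\,x_{n-1}=d_nx_n$ for $n\geq 1$. Then $c_1=d_1=1$, and for $n\geq 1$
\begin{equation}\label{eq:rec}
c_{n+1}=a\,d_n-c_{n-1}, \qquad d_{n+1}=b\,c_n-d_{n-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:low}
xy=x_2+y_2, \qquad x^3=b(ab-1)\,x_3, \qquad y^3=a(ab-1)\,y_3.
\end{equation}
\end{lemma}

\begin{proof}
For $n\geq 0$, linearity gives $\partial_2(xy_n)=y_n$ and $\partial_1(xy_n)=d_nx_n$. Therefore
$$ x\,y_n=x_{n+1}+d_n\,y_{n+1}. $$
The case $n=1$ is the first formula in (\ref{eq:low}). For $n\geq 1$ we get from (\ref{eq:Leibniz}) that
$$ d_{n+1}y_n=\partial_2(x\,x_n)=x_n+(by-x)\,y_{n-1}=(b\,c_n-d_{n-1})\,y_n. $$
This and the symmetric computation prove (\ref{eq:rec}). Thus $c_2=a$, $d_2=b$ and $c_3=d_3=ab-1$. Since $x^n=d_1\cdots d_n\,x_n$ and $y^n=c_1\cdots c_n\,y_n$, the other two formulas follow.
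\end{proof}

\begin{lemma}\label{lemheight}
The class $x$ is nilpotent if and only if $b=0$ or $ab\in\{1,2,3\}$, and $y$ is nilpotent if and only if $a=0$ or $ab\in\{1,2,3\}$. The height of $F$ is finite exactly in the four cases
$$ a=b=0, \qquad ab=1, \qquad ab=2, \qquad ab=3, $$
in which it equals $2$, $3$, $4$, $6$, respectively.
\end{lemma}

\begin{proof}
The class $x$ is nilpotent if and only if $d_n=0$ for some $n\geq 1$. If $ab=0$, then induction with (\ref{eq:rec}) gives
$$ c_{2j+1}=d_{2j+1}=(-1)^j, \qquad c_{2j}=(-1)^{j-1}ja, \qquad d_{2j}=(-1)^{j-1}jb, $$
so this happens exactly when $b=0$. If $ab\neq 0$, choose $t\in{\mathbb C}$ with $t^2=ab$, and define $[0]=0$, $[1]=1$, $[n+1]=t[n]-[n-1]$. By (\ref{eq:rec}), we have $c_n=d_n=[n]$ for odd $n$, while $c_n=\frac{a}{t}[n]$ and $d_n=\frac{b}{t}[n]$ for even $n$. Now $[n]$ is a Chebyshev polynomial in $t$, with roots $2\cos (j\pi/n)$, $0<j<n$. So $d_n=0$ forces $0<ab<4$. Conversely, from
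$$ d_2=b, \quad d_3=ab-1, \quad d_4=b(ab-2), \quad d_5=(ab)^2-3ab+1, \quad d_6=b(ab-1)(ab-3) $$
we see that for $ab=1,2,3$ the first vanishing term is $d_m$ with $m=3,4,6$. The statement for $y$ is symmetric.

The algebra $R$ is finite dimensional if and only if both $x$ and $y$ are nilpotent, which leads to the four cases. Put $m=2$ in the first case. In all four, $x^{m-1}\neq 0$ and $x^m=0$. Also $y^2$ is a rational combination of $x^2$ and $xy$: it vanishes in the first case, and otherwise we use the relation $ax^2+by^2=ab\,xy$. So $R$ is spanned in degree $nk$ by $x^n$ and $x^{n-1}y$, and it vanishes above degree $mk$. Finally $x^{m-1}y\neq 0$, because $\partial_1(x^{m-1}y)=x^{m-1}$.
\end{proof}

\section{The exceptional cases}\label{secexc}

By Lemma \ref{lemheight}, the exceptional cases correspond to $k=\ell=4$ and $ab\in\{2,3\}$. We will exclude these values with the Steenrod powers $\PP^j$ at the prime $3$. Recall that $\PP^j$ raises the degree by $4j$, that $\PP^1$ is a derivation, that $\PP^jz=z^3$ if $|z|=2j$, and that $\PP^1\PP^j=(j+1)\PP^{j+1}$ by the Adem relations. Thus
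\begin{equation}\label{eq:cube}
2z^3=\PP^1\PP^1z \ \ \mbox{ if } |z|=4, \qquad \quad z^3=\PP^1\PP^3z \ \ \mbox{ if } |z|=8.
\end{equation}
The first lemma concerns a single fibration.

\begin{lemma}\label{lemrefl}
Let $\pi:X\to Y$ be a map of simply connected spaces with homotopy fiber $\sigma:S^k\to X$, where $k$ is even, and let $K=\pi^{\ast}H^{\ast}(Y;\FF)$.
\begin{enumerate}
\item There is a unique $e\in H^k(X;\FF)$ with $\langle e,\sigma\rangle=2$ and $e^2\in K$. The classes $1,e$ form a $K$-basis of $H^{\ast}(X;\FF)$.
\item $\PP^1e=q\,e$ for some $q\in K$ of degree $4$.
\item The {\bf reflection} $s(z'+ez'')=z'-ez''$, where $z',z''\in K$, is a ring automorphism of $H^{\ast}(X;\FF)$ that commutes with $\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euler class of $\pi$ has odd degree $k+1$, so it is killed by $2$ and vanishes mod $3$. Hence $H^{\ast}(X;\FF)$ has a $K$-basis $1,u$ with $\langle u,\sigma\rangle=1$. Write $u^2=f+uh$ with $f,h\in K$, and put $e=2u-h$. Then $e^2=4f+h^2\in K$. Any other class with value $2$ on $\sigma$ is $e+c$ with $c\in K$, and its square lies in $K$ only if $2c=0$. This proves (1).

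Write $\PP^1e=c+qe$ with $c,q\in K$. As $K$ is closed under $\PP^1$, it contains $\PP^1(e^2)=2ec+2qe^2$. Therefore $c=0$, which is (2). It follows that $\PP^1$ preserves both $K$ and $eK$. These are the eigenspaces of $s$, so $\PP^1$ commutes with $s$. Since $e^2\in K$, the map $s$ is multiplicative.
\end{proof}

\begin{proposition}\label{propcong}
Consider a pair (\ref{eq:pair}) with $k=\ell$ even and Cartan integers $a,b$.
\begin{enumerate}
\item If $k\notin\{2,4,8\}$, then $a$ and $b$ are even.
\item If $k\in\{4,8\}$, then either $ab\equiv 1 \pmod 3$, or $a\equiv b\equiv 0\pmod 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lembasis}, the simply connected space $F_1$ has a CW model with one cell in each dimension divisible by $k$. The attaching map $S^{2k-1}\to S^k$ of the $2k$-cell has Hopf invariant $\pm b$. By Adams' theorem \cite{Ad}, an odd Hopf invariant occurs only for $k=2,4,8$. The same applies to $F_2$ and $a$, and (1) follows.

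For (2), assume that $ab\not\equiv 1\pmod 3$. Since there is no torsion, the mod $3$ cohomology of $F$, $F_1$, $F_2$ is the reduction of the integral one, and we use the same letters for the reduced classes. By (\ref{eq:low}), it is enough to prove that $x^3=y^3=0$ mod $3$.

\vspace{0.15cm}

\noindent {\bf Case 1:} $k=8$.

Here $\PP^3x$ and $\PP^3y$ lie in $H^{20}(F;\FF)=0$, so $x^3=y^3=0$ by (\ref{eq:cube}).

\vspace{0.15cm}

\noindent {\bf Case 2:} $k=4$.

As $x$ comes from $F_1$ and $y$ from $F_2$, there are $\alpha,\beta\in\FF$ with
$$ \PP^1x=\alpha\,x_2, \qquad \PP^1y=\beta\,y_2. $$
By (\ref{eq:echar}), the reduction of $e_1$ is the class that Lemma \ref{lemrefl} assigns to $\pi_1$. Hence $\PP^1e_1=\gamma\,x\,e_1$ for some $\gamma\in\FF$. We compute both sides from (\ref{eq:e}) and (\ref{eq:low}):
$$ \PP^1e_1=2\beta\,y_2-a\alpha\,x_2, \qquad x\,e_1=2xy-ax^2=2\,y_2+(2-ab)\,x_2. $$
The coefficient of $y_2$ gives $\gamma=\beta$. The coefficient of $x_2$ then gives the first of the equations
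\begin{equation}\label{eq:system}
a\,\alpha=(ab-2)\,\beta, \qquad b\,\beta=(ab-2)\,\alpha,
\end{equation}
and the second one is obtained in the same way from $\pi_2$. Up to sign, the determinant of this linear system is
$$ (ab-2)^2-ab=(ab-1)(ab-4)\equiv (ab-1)^2\not\equiv 0 \pmod 3. $$
So $\alpha=\beta=0$. That is, $\PP^1x=\PP^1y=0$, and (\ref{eq:cube}) yields $x^3=y^3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $m\neq 2$. By Lemma \ref{lemheight}, we have $m=3,4,6$ and $ab=1,2,3$, respectively. One of $a,b$ is then $\pm 1$, so $k\in\{2,4,8\}$ by Proposition \ref{propcong}(1). If $ab=2$ or $3$, then $ab\not\equiv 1\pmod 3$, and $a$, $b$ are not both divisible by $3$. So $k=2$ by Proposition \ref{propcong}(2).

For $m=4,6$, the classes of degree $4$ on $A_m(4)\times\Omega S^{4m+1}$ generate $H^{\ast}(A_m(4);\Q)$, whose top degree is $4m$. An exceptional case would thus have $k=4$ and height $4$ or $6$, which we have just ruled out.
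\end{proof}

\begin{remark}
One can see the vanishing of $\alpha$ and $\beta$ for $ab=2,3$ without computation. The two reflections act on $H^4$ as the Weyl group of type $B_2$ or $G_2$, which contains $-1$. This element acts as $+1$ on $H^8$, since $H^8$ is spanned by products, and it commutes with $\PP^1$. The Weyl group of type $A_2$ does not contain $-1$, and this is why $W^{12}$ can exist.
\end{remark}

\section{Double disk bundles}\label{secddb}

From now until the end of this section, (\ref{eq:pair}) comes from a double disk bundle $M$.

\subsection{Characteristic classes}

Let $k=\ell$ be even. The vertical tangent bundle of the sphere bundle $\phi_i$ has rank $k$, and its sum with a trivial line is $\phi_i^{\ast}\nu_i$. Let $V_i$ be its pull-back to $F$. It is orientable since $F$ is simply connected, and it has the following properties:
\begin{enumerate}
\item[(i)] $\sigma_i^{\ast}V_i$ is isomorphic to the tangent bundle of $S^k$.
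\item[(ii)] The Pontryagin classes $p_j(V_i)$ lie in $H_i$, because $V_i$ is stably pulled back from $F_i$.
\item[(iii)] The classes $p_j(V_i)$, $j\geq 1$, are nilpotent, because they come from the finite dimensional manifold $E$.
\end{enumerate}
By (i), we can orient $V_i$ so that its Euler class has value $2$ on $\sigma_i$. The square of this class is $p_{k/2}(V_i)\in H_i$, so (\ref{eq:echar}) gives
\begin{equation}\label{eq:euler}
e(V_i)=e_i, \qquad e_i^2=p_{k/2}(V_i).
\end{equation}

\begin{proposition}\label{propab}
For a double disk bundle with $k=\ell$ even, the pair $(a,b)$ is equivalent to one of the following:
$$ \begin{array}{ll}
(0,0), \ (2,2), & \mbox{with $k$ arbitrary;}\\
(1,1), & \mbox{with } k\in\{2,4,8\};\\
(1,2), \ (1,3), \ (1,4), \ \ & \mbox{with } k=2.
\end{array} $$
\end{proposition}

\begin{proof}
By (\ref{eq:euler}) and (iii), the classes $e_1$ and $e_2$ are nilpotent. If $ab\neq 4$, then $x$ and $y$ are rational combinations of $e_1$ and $e_2$ by (\ref{eq:e}), so they are nilpotent too. In this case the height is finite, and the assertion follows from Lemma \ref{lemheight} and Theorem \ref{thm1}.

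If $ab=4$, then $(a,b)$ is equivalent to $(2,2)$ or $(1,4)$. Let $(a,b)=(1,4)$. By Proposition \ref{propcong}(1), we only have to exclude $k=4$ and $k=8$. For these $k$, consider the rank $k$ bundle $\xi=\sigma_2^{\ast}V_1$ over $S^k$. Its Euler number is
$$ \langle e_1,\sigma_2\rangle=\partial_2(2y-x)=-1. $$
So $w_k(\xi)\neq 0$, and $\xi$ is not stably trivial. The Pontryagin class $p_{k/4}$ is injective on $\widetilde{KO}(S^k)\cong\Z$ (see \cite{BM}), hence $p_{k/4}(\xi)\neq 0$. By (ii), the class $p_{k/4}(V_1)$ is therefore a non-zero multiple of $x$. Now (iii) says that $x$ is nilpotent, which contradicts Lemma \ref{lemheight}.
\end{proof}

\begin{remark}
Finite dimensionality cannot be dropped here. The flag variety of a Kac--Moody group of rank two carries two $S^2$-bundle structures, and in this way all positive $a,b$ with $ab\geq 4$ occur for $k=2$, see \cite{Ki}.
\end{remark}

\subsection{Homogeneous examples}

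We now realize every pair in Proposition \ref{propab}. If $M=S^n$, then the inclusion $E\to S^n$ is null-homotopic, so that $F\simeq E\times\Omega S^n$.

\begin{example}\label{ex1}
The hypersurface $E=S^k\times S^{\ell}$ in $S^{k+\ell+1}$ gives the space (1) of Theorem \ref{thm2}. If $k=\ell$ is even, the height is $2$. So $a=b=0$ for all $k,\ell$.
\end{example}

\begin{example}\label{ex2}
The equator $E=S^k$ in $S^{k+1}$, with $k$ even, gives the space (2). Here $B_1$ and $B_2$ are points and $V_1=V_2$. Thus $e_1=\pm e_2$, and by (\ref{eq:e}) the pair $(a,b)$ is equivalent to $(2,2)$.
\end{example}

\begin{example}\label{ex3}
The adjoint actions of $SU(3)$, $Sp(2)$, $G_2$ on the unit spheres of their Lie algebras have principal orbits
$$ W^6\subset S^7, \qquad Sp(2)/T^2\subset S^9, \qquad G_2/T^2\subset S^{13}, $$
with $k=\ell=2$. The actions of $Sp(3)$ and $F_4$ on traceless Hermitian $3\times 3$ matrices over the quaternions and the octonions give Cartan's hypersurfaces $W^{12}\subset S^{13}$ and $W^{24}\subset S^{25}$, with $k=\ell=4$ and $8$. These yield the spaces (3) and (4). In each case $H^{\ast}(E;\Q)$ is generated in degree $k$, so the height is $\dim E/k$. By Lemma \ref{lemheight}, the pair $(a,b)$ is equivalent to $(1,1)$ for $W^{3k}$, to $(1,2)$ for $Sp(2)/T^2$, and to $(1,3)$ for $G_2/T^2$.
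\end{example}

\begin{example}\label{ex4}
Let $SU(3)$ act on itself by $g\cdot A=gA\,{}^t\!g$. This action has cohomogeneity one, and the rotations by an angle $\theta\in[0,\frac{\pi}{2}]$ in the first two coordinates form a cross section. The isotropy group is $SO(3)$ for $\theta=0$, $SU(2)$ for $\theta=\frac{\pi}{2}$, and $SO(2)$ in between. So $E=SU(3)/SO(2)$ and $k=\ell=2$. The vertical tangent bundles are associated with the representations $\mathfrak{so}(3)/\mathfrak{so}(2)$ and $\mathfrak{su}(2)/\mathfrak{so}(2)$ of $SO(2)$, which have weights $1$ and $2$. Hence $e_2=\pm 2e_1$ by (\ref{eq:euler}), and $(a,b)$ is equivalent to $(1,4)$.
\end{example}

\subsection{The integral classification}

\begin{proof}[Proof of Theorem \ref{thm2}]
Unless $k=\ell$ is even, we have $a=b=0$, and Proposition \ref{propring} identifies $H$ with the ring of Example \ref{ex1}. If $k=\ell$ is even, then by Proposition \ref{propab} the pair $(a,b)$ is equivalent to that of one of Examples \ref{ex1}--\ref{ex4} with the same $k$, and Proposition \ref{propring} applies again.

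It remains to tell these rings apart. Those in (1), (3) and (4) have the distinct heights $2,3,4,6$, while (2) and (5) have infinite height. The quotient of $H^{2k}$ by the products $x^2=bx_2$, $y^2=ay_2$ and $xy=x_2+y_2$ is $\Z/\gcd(a,b)$. This group has order $2$ in case (2) and is trivial in case (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $k\geq 4$, we are in one of the cases (1)--(3) of Theorem \ref{thm2}. The loop space factor provides a class $z\in H^{\ast}(F;\Q)$ of degree $k$, $2k$ or $3k$ which is not nilpotent. Suppose that $H^j(M;\Q)=0$ for $0<j\leq 3k+1$. Then all differentials in the Serre spectral sequence of $F\to E\to M$ vanish on $z$. So $z$ comes from $E$ and is nilpotent, which is absurd.

If $M^n$ is a rational homology sphere, we conclude that $n\leq 3k+1$. The spectral sequence has only the columns $0$ and $n$, so $H^{n-1}(E;\Q)$ injects into $H^{n-1}(F;\Q)$. The former group is $\Q$, as $E$ is a closed simply connected manifold of dimension $n-1$. By Lemma \ref{lembasis}, $k$ divides $n-1$.
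\end{proof}

\section{Generalization to higher ranks}\label{sechigh}

Theorem \ref{thm1} can be read as a statement about root systems of rank two, and we close with its analogue in any rank. Let $E$ be a simply connected space and $k$ an even number. Suppose that $\phi_i:E\to B_i$, $1\leq i\leq r$, are maps to path connected spaces, with homotopy fibers $\sigma_i:S^k\to E$. For $i<j$, let $(a,b)$ be the Cartan integers of $(\phi_i,\phi_j)$ with respect to the orientations given by $\sigma_i$, $\sigma_j$. We put $n_{ij}=-a$, $n_{ji}=-b$ and $n_{ii}=2$, and call $(n_{ij})$ the {\em Cartan matrix} of the family.

For $k=2$, the full flag manifolds $G/T$ realize the Cartan matrices of all root systems. For $k=4$, the flag manifold $Sp(r+1)/Sp(1)^{r+1}$ realizes type $A_r$, and for $k=8$, the manifold $W^{24}$ realizes type $A_2$. The next theorem shows that homotopy theory allows no further types. For isoparametric submanifolds of Euclidean space, restrictions of this kind go back to \cite{HPT}.

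\begin{theorem}\label{thm3}
Suppose that $(n_{ij})$ is the Cartan matrix of an irreducible root system $\Phi$ of rank $r\geq 2$. Then $k=2$, or $k=4$ and $\Phi=A_r$, or $k=8$ and $\Phi=A_2$.
\end{theorem}

\begin{proof}
Let $k\neq 2$. Applying Lemma \ref{lemheight} and Theorem \ref{thm1} to each edge of the Dynkin diagram, we find that $k\in\{4,8\}$ and that $\Phi$ is simply laced. After discarding some of the maps, it suffices to exclude $\Phi=A_3$ for $k=8$ and $\Phi=D_4$ for $k=4$. In both cases, number the nodes so that $1,2,3$ form a chain.

We work in $H^{\ast}(E;\FF)$. Let $K_i$, $e_i$, $q_i$, $s_i$ be given by Lemma \ref{lemrefl} for $\phi_i$, and define $\partial_i(z'+e_iz'')=2z''$ for $z',z''\in K_i$. Then $\partial_i$ is $K_i$-linear with kernel $K_i$, it is the evaluation on $\sigma_i$ in degree $k$, and
\begin{equation}\label{eq:rules}
s_iv=v-e_i\,\partial_iv, \qquad \partial_i(vw)=(\partial_iv)\,w+(s_iv)\,\partial_iw, \qquad \partial_i\PP^1v=(\PP^1+q_i)\,\partial_iv .
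\end{equation}
By the uniqueness in Lemma \ref{lemrefl}, the classes $e_i$, $e_j$ pull back to the classes (\ref{eq:e}) on the homotopy fiber of the pair $(\phi_i,\phi_j)$. Hence $\langle e_i,\sigma_j\rangle=n_{ij}$ mod $3$.

The Cartan matrices of $A_3$ and $D_4$ have determinant $4$, so they are invertible mod $3$. Therefore the $e_i$ are linearly independent, and
$$ H^k(E;\FF)=L\oplus N, $$
where $L$ is their span and $N$ consists of the classes that vanish on all $\sigma_j$. The subring $K=\bigcap_iK_i$ contains $N$ and is closed under $\PP^1$. The operator $\Delta=\partial_1\partial_2\partial_3$ is $K$-linear and lowers the degree by $3k$.

Choose $z\in L$ with $\langle z,\sigma_3\rangle=1$ and $\langle z,\sigma_j\rangle=0$ for $j\neq 3$. The class $z_1=s_3z=z-e_3$ has $\partial_1z_1=0$ and $\partial_2z_1=1$, and the class $z_2=s_2z_1=z_1-e_2$ has $\partial_1z_2=1$. So (\ref{eq:rules}) gives in turn
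\begin{equation}\label{eq:Delta}
\partial_3(z^3)=z^2+zz_1+z_1^2, \qquad \partial_2\partial_3(z^3)=z+z_1+z_2, \qquad \Delta(z^3)=1.
\end{equation}

\vspace{0.15cm}

\noindent {\bf Case 1:} $k=8$ and $\Phi=A_3$.

The classes $q_i$ have degree $4<k$, so they lie in $K$. By (\ref{eq:cube}) and (\ref{eq:rules}),
$$ \Delta(z^3)=\Delta\,\PP^1\PP^3z=(\PP^1+q_1+q_2+q_3)\,\Delta\,\PP^3z. $$
But $\PP^3z$ has degree $20<24$, so the right side vanishes, contrary to (\ref{eq:Delta}).

\vspace{0.15cm}

\noindent {\bf Case 2:} $k=4$ and $\Phi=D_4$.

The reflections $s_i$ fix $N$, and they act on $L$ as the simple reflections act on the root lattice mod $3$. The Weyl group of $D_4$ contains $-1$, so some product $w$ of the $s_i$ acts as $-1$ on $L$. Since $\PP^1e_i=q_ie_i$ with $q_i\in L\oplus N$, we can write $\PP^1z=A+B$ with $A\in L\cdot L$ and $B\in N\cdot L$. As $w$ is multiplicative and commutes with $\PP^1$, we get
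$$ A-B=w\,\PP^1z=-\PP^1z=-A-B. $$
Hence $A=0$, and $\PP^1z=\sum_j u_jv_j$ with $u_j\in N$ and $v_j\in L$. Now $u_j$ and $\PP^1u_j$ lie in $K$, so by (\ref{eq:cube})
$$ 2\,\Delta(z^3)=\sum_j\big( (\PP^1u_j)\,\Delta v_j+u_j\,\Delta\,\PP^1v_j\big). $$
The classes $v_j$ and $\PP^1v_j$ have degree less than $12$, so the right side is zero. This again contradicts (\ref{eq:Delta}).
\end{proof}

Theorems \ref{thm1} and \ref{thm3} hold for arbitrary spherical fibrations. In contrast, the exclusion of $(1,4)$ in Proposition \ref{propab} used Pontryagin classes, and this pair does satisfy the congruences of Proposition \ref{propcong}. We do not know the answer to the following.

\begin{question}
Is there a pair of maps (\ref{eq:pair}) between finite complexes, necessarily not both linear sphere bundles, with $k=\ell=4$ and Cartan integers $(1,4)$?
\end{question}

\end{document}
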